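\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Arithmetic Standard Conjectures on Complete Flag Varieties
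with Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the complete flag variety over $\Spec\Z$ of a split classical
group of any rank. We find a nonempty open cone of ample classes on $X$
with the following property. If the line bundle $L$ lies in the cone, then
the arithmetic hard Lefschetz and Hodge index conjectures of Gillet and
Soul\'e hold, in all codimensions, for every metric on $L$ with positive
curvature and positive height. The metric need not have any symmetry, and it
is not rescaled. The main step is a theorem on fibrations with small fibers.
It shows that the inequalities required in the various codimensions are all
governed by the sign of one arithmetic discriminant, which we compute using
Bott-Chern forms.
\end{abstract}

\section{Introduction}

Gillet and Soul\'e [GS3] conjectured that arithmetic Chow groups obey
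analogues of the hard Lefschetz and Hodge index theorems. Let $X$ be a
regular scheme, projective and flat over $\Spec\Z$, of relative dimension
$n$. Let $\ov L$ be an ample line bundle on $X$ with a smooth hermitian
metric of positive curvature, invariant under complex conjugation, and put
$\wh L=\wh c_1(\ov L)$. For $2p\le n+1$ the two statements are:
\begin{itemize}
\item[(HL)] Multiplication by $\wh L^{n+1-2p}$ is an isomorphism from
$\wh{CH}^p(X)_\R$ to $\wh{CH}^{n+1-p}(X)_\R$.
\item[(HI)] If $z\in\wh{CH}^p(X)_\R$ is nonzero and $z\wh L^{n+2-2p}=0$, then
$(-1)^p\,\wh{\deg}(z^2\wh L^{n+1-2p})>0$.
\end{itemize}
In the form given by Soul\'e ([S], \S5.3; see also [KT]), the conjecture is
that both hold whenever $\ov L$ is arithmetically ample. For $p=0$, (HI) says
that the height $\wh{\deg}(\wh L^{n+1})$ is positive, which is true for such
bundles [Z1]. For $p=1$ it is a theorem of Faltings [F], Hriljac [H] and
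Moriwaki [Mo].

Little is known in higher codimension, even when the Chow groups are
completely understood. K\"unnemann [K] treated projective space, and Kresch
and Tamvakis [KT] the grassmannian of lines, in each case with the standard
metric. On a cellular variety, K\"unnemann and Maillot [KM] proved (HL) and
(HI) after multiplying the metric by a small enough constant, which depends
on the metric; see also Takeda [Tk]. Rescaling makes the height large, whereas
the conjecture allows it to be small. Complete flag varieties present a
further difficulty: products of harmonic forms are not harmonic there, so
even for an invariant metric one cannot work in cohomology alone (cf.\ [T]).

Our results concern the complete flag variety $X$ of a split simple group of
type $A$, $B$, $C$ or $D$ and rank $l$. It is the top of a tower
\[
X=X_l\to X_{l-1}\to\cdots\to X_1\to X_0=\Spec\Z
\]
whose fibers are projective spaces or quadrics (see \S\ref{complete}). Let
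$\xi_j\in CH^1(X)$ be the first Chern class of the relative tangent bundle of
$X_j\to X_{j-1}$.

\begin{thm}\label{main}
There is an open cone $\mathcal C$ of ample classes in $CH^1(X)_\R$ with the
following properties.

\noindent{\rm (i)} $\mathcal C$ contains $t_1\xi_1+\cdots+t_l\xi_l$ whenever
$t_1>0$ and each later $t_j$ is positive and small enough in terms of
$t_1,\ldots,t_{j-1}$.

\noindent{\rm (ii)} Let $L$ be a line bundle with class in $\mathcal C$,
equipped with any metric of positive curvature. Then {\rm (HL)} and {\rm (HI)}
hold for all $p$ if and only if $\wh{\deg}(\wh L^{n+1})>0$. In particular
they hold whenever $\ov L$ is arithmetically ample.
\end{thm}

The conjecture is thus settled, for all metrics and all codimensions, for the
line bundles in $\mathcal C$. We do not prove it for every ample line bundle
on $X$, and we do not treat the exceptional groups.

The proof attaches to each primitive cohomology class $x$ a real number
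$q(x)$, such that $q(1)$ is the normalized height. The conjecture follows if
all these numbers are positive, so we aim at the inequality $q(x)\ge q(1)$.
Convexity along geodesics of K\"ahler metrics reduces this to the invariant
metric. We then go up the tower, giving each new fiber a small size $t$. For
certain classes $x$ the two sides of the inequality agree to first order in
$t$. We show that their difference in codimension $p$ is then
\[
-c\,p(n+1-p)\,D\,t^2+O(t^{5/2}),
\]
where $c>0$ and $D$ is an arithmetic intersection number on the base, both
independent of $p$. What remains is the inequality $D<0$. This is a Bogomolov
inequality for a polarization of height zero, and we check it directly.

The plan of the paper is the following. Background material is collected in
\S\ref{prelim}. The numbers $q(x)$ are introduced in \S\ref{hodge}, and their
dependence on the metric is studied in \S\ref{metric}. The fibration theorem
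is proved in \S\ref{fib} and the discriminants are computed in \S\ref{disc}.
We prove Theorem \ref{main} in \S\ref{complete}, and extend it to some other
flag varieties in \S\ref{partial}.

\section{Preliminaries}\label{prelim}

\subsection{Arithmetic Chow groups of flag varieties}

Our references for arithmetic intersection theory are [GS1], [GS2] and [BoGS].
From now on all Chow groups and arithmetic Chow groups have real coefficients,
as in [GS3]. A {\em flag variety} is a scheme $X=G/P$, where $G$ is a split,
simply connected semisimple group over $\Z$ and $P$ is a standard parabolic
subgroup. {\em Invariant} refers to the standard maximal compact subgroup $K$
of $G(\C)$. Let $n=\dim X(\C)$. We have $CH^p(X)=H^{2p}(X(\C),\R)$, and the
sequence
\begin{equation}\label{exact}
0\to\wt A^{p-1,p-1}(X_\R)\stackrel{a}{\longrightarrow}\wh{CH}^p(X)
\longrightarrow CH^p(X)\to0
\end{equation}
is exact ([T], \S6; [KM]). We write $\om(z)$ for the closed form attached to
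$z\in\wh{CH}(X)$, so that $a(\gamma)z=a(\gamma\wedge\om(z))$ and
$\om(a(\gamma))=dd^c\gamma$, with $dd^c=\frac{i}{2\pi}\partial\dbar$.

Put $\la z\rb=2\,\wh{\deg}(z)$ and $\eps=a(1)$. Then
$\la a(\gamma)\rb=\int\gamma$ and $\eps^2=0$. The product $\eps z$ depends
only on the image $x$ of $z$ in $CH(X)$, and we also denote it by $\eps x$.

A {\em polarization} is an element $\wh L\in\wh{CH}^1(X)$ such that
$\om=\om(\wh L)$ is a K\"ahler form. Its image in $CH^1(X)$ is denoted by $L$.
It is {\em invariant} if $\om$ is. Every ample class has an invariant
polarization, unique up to adding a multiple of $\eps$.

The Arakelov group $CH(\ov X)$ consists of those $z$ for which $\om(z)$ is
harmonic with respect to $\om$. We call such a $z$ a {\em harmonic lift} of
its image in $CH(X)$. The elements $a(\gamma)$ with $\gamma$ orthogonal to
the harmonic forms make up an orthogonal complement to $CH(\ov X)$, stable
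under $\wh L$. K\"unnemann [K] proved that (HL) and (HI) hold on this
complement for any metric of positive curvature. It is therefore enough to
prove them on $CH(\ov X)$.

\subsection{Bott-Chern forms}\label{bc}

Let $0\to\ov S\to\ov E\to\ov Q\to0$ be an exact sequence with induced metrics.
Then $\wh c(\ov S)\wh c(\ov Q)-\wh c(\ov E)=a(\wt c)$, where $\wt c$ is the
Bott-Chern form. We need two facts about it (see [BC] and [T], \S3).

First, $\wt c$ is represented by a universal polynomial in the entries of the
curvature matrices of $\ov S$, $\ov E$ and $\ov Q$, taken in any unitary frame
adapted to $S$. Second, $\wt c_1=0$ and $\wt c_2=-\theta$, where
\[
\theta=\Tr K_{11}-c_1(\ov S)=c_1(\ov Q)-\Tr K_{22}
\]
and $K_{11}$, $K_{22}$ are the diagonal blocks of $\frac{i}{2\pi}$ times the
curvature of $\ov E$ ([D], 10.1). Hence
\begin{equation}\label{ch2}
\wh{ch}_2(\ov S)+\wh{ch}_2(\ov Q)=\wh{ch}_2(\ov E)+a(\theta).
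\end{equation}

We write $\cH_s=\int_0^1\frac{1-u^s}{1-u}\,du$ for the harmonic numbers. On
$\PP^k$ with the standard metric, the mean of $-\log\|\ell\|^2$ for a
coordinate $\ell$ is $\cH_k$. Consequently ([GS2], \S5)
\begin{equation}\label{htP}
\la\wh c_1(\ov{\cO}(1))^{N}\rb=\cH_1+\cdots+\cH_{N-1}=N(\cH_N-1)
\quad\mbox{on }\PP^{N-1}.
\end{equation}

\section{The arithmetic Hodge form}\label{hodge}

Fix a polarization $\wh L$ of a flag variety $X$. For $2p\le n$ we always put
$m=n-2p$, and we let $P^p$ be the kernel of $L^{m+1}$ on $CH^p(X)$. For
$x,y\in P^p$ with harmonic lifts $\wh x,\wh y$ define
\[
(x,y)=(-1)^p\int xyL^m,\qquad
Q(x,y)=\frac{(-1)^p}{m+1}\,\la\wh x\,\wh y\,\wh L^{m+1}\rb .
\]
The first form is positive definite. The second does not depend on the lifts,
since two of these differ by an element of $\eps\,CH^{p-1}(X)$. Put
\[
q(x)=\frac{Q(x,x)}{(x,x)},\qquad
\eta=q(1)=\frac{\la\wh L^{n+1}\rb}{(n+1)\int L^n}.
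\]
Replacing $\wh L$ by $t\wh L+c\eps$, with $t>0$, replaces $q(x)$ by $tq(x)+c$.

Let $\Theta$ be the selfadjoint operator on $P^p$ with $Q(x,y)=(\Theta x,y)$.
For $x\in P^p$ the element $\wh L^{m+1}\wh x$ lies in $\eps\,CH^{n-p}(X)$, and
\[
CH^{n-p}(X)=L^mP^p\oplus L^{m+1}CH^{p-1}(X).
\]
So we may choose $\wh x$ with $\wh L^{m+1}\wh x=(m+1)\eps L^m\Theta x$.
It follows that $\Theta x=qx$ if and only if $x$ has a harmonic lift with
\begin{equation}\label{eigen}
(\wh L-q\eps)^{m+1}\wh x=0 .
\end{equation}
Lifts of this kind appear in [KT], \S1 and in [Z2]. The next result is proved
in [KT] when no two consecutive spaces $P^p$ are nonzero.

\begin{prop}\label{crit}
If $q(x)>0$ for all $p$ and all nonzero $x\in P^p$, then {\rm (HL)} and
{\rm (HI)} hold on $CH(\ov X)$ in all codimensions.
\end{prop}
\pf Let $x$ run through orthogonal eigenbases of the spaces $P^p$, with lifts
as in (\ref{eigen}). Let $M_x$ be the span of $\wh L^i\wh x$ and $\eps L^ix$
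for $0\le i\le m$. Then $CH(\ov X)=\bigoplus M_x$, and each summand is stable
under $\wh L$. The summands are orthogonal. For classes of equal degree this
holds by the choice of basis, and otherwise it follows from
$\wh L^{m+2}\wh x=0$ and $L^{m+1}x=0$, applied to the class of larger degree.

Put $y=\wh L\wh x-(m+1)q\,\eps x$, so that $\wh L^my=0$. As $q\ne0$, the
elements $\wh L^i\wh x$ for $0\le i\le m+1$ and $\wh L^iy$ for $0\le i\le m-1$
form a basis of $M_x$. Both strings are centered at degree $(n+1)/2$, which
proves (HL). The primitive elements in this basis are $\wh x$ and, if $m\ge1$,
also $y$. They satisfy
\[
(-1)^p\la\wh x^2\wh L^{m+1}\rb=(-1)^{p+1}\la y^2\wh L^{m-1}\rb
=(m+1)\,q\,(x,x)>0 .
\]
This proves (HI). \done

\begin{lemma}\label{product}
Let $x$, $x'$ be eigenvectors of $\Theta$ for $(X,\wh L)$ and $(X',\wh L')$,
with eigenvalues $q$, $q'$. Every primitive class on $X\times X'$ of the form
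$xx'g(L,L')$, where $g$ is a homogeneous polynomial, is an eigenvector for
$\wh L+\wh L'$ with eigenvalue $q+q'$.
\end{lemma}
\pf Let $m''$ be the integer $m$ attached to this class. Primitivity means
that $g(u,v)(u+v)^{m''+1}$ lies in the ideal $(u^{m+1},v^{m'+1})$. So the
harmonic lift $\wh x\,\wh x'g(\wh L-q\eps,\wh L'-q'\eps)$ satisfies
(\ref{eigen}) with eigenvalue $q+q'$. \done

By the Lefschetz decomposition, such classes span the primitive cohomology of
$X\times X'$.

\begin{defn}
An ample class $L\in CH^1(X)$ is {\em good} if, for an invariant polarization
in this class, $q(x)>\eta$ for all nonzero primitive $x$ of positive degree.
\end{defn}

The good classes form an open cone. Indeed, the invariant forms make up a
finite dimensional space, and the harmonic ones a subspace of constant
dimension. Thus harmonic lifts, and with them $Q$, can be made to vary
continuously with $L$.

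\section{Varying the metric}\label{metric}

Let $\varphi_s$ be a smooth path of real functions such that
$\wh L_s=\wh L_0+a(\varphi_s)$ is a polarization, with form
$\om=\om_s=\om_0+dd^c\varphi_s$. A dot denotes $d/ds$. Put
$\kappa=\frac{i}{2\pi}$, and define $|\partial f|^2$ by
$n\kappa\,\partial f\wedge\dbar f\wedge\om^{n-1}=|\partial f|^2\om^n$.
Fix $x\in P^p$ with $(x,x)=1$, and let $\alpha=\alpha_s$ be its harmonic
representative. Then $\mu=(-1)^p\alpha^2\om^m$ is a probability measure.

\begin{prop}\label{convex}
The function $q=q_s(x)$ satisfies
\[
\dot q=\int\dot\varphi\,\mu,\qquad
\ddot q\ \ge\int(\ddot\varphi-|\partial\dot\varphi|^2)\,\mu,
\]
with equality in the second formula when $p=0$.
\end{prop}
\pf The passage to primitive forms below is modeled on Berndtsson [B].
Put $f=\dot\varphi$, and choose harmonic lifts $\wh x_s=\wh x_0+a(\gamma_s)$
depending smoothly on $s$. In the derivative of $\la\wh x^2\wh L^{m+1}\rb$,
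the term $2\int\dot\gamma\,\alpha\,\om^{m+1}$ vanishes because
$\alpha\om^{m+1}=0$. This gives the first formula, and then
\begin{equation}\label{second}
(-1)^p\ddot q=\int\ddot\varphi\,\alpha^2\om^m
-m\int\kappa\,\partial f\wedge\dbar f\wedge\alpha^2\om^{m-1}
+2\int f\dot\alpha\,\alpha\,\om^m .
\end{equation}
For $p=0$ we are done, so assume $p\ge1$. By the Hodge-Riemann relations,
\[
[v,w]=\frac{(-1)^p}{(m+1)\ov\kappa}\int v\wedge\ov w\wedge\om^{m+1}
\]
is positive definite on primitive forms of type $(p-1,p)$.

Let $V$ be the $(1,0)$ vector field with $\iota_V\om=\kappa\,\dbar f$, and put
$b=-\iota_V\alpha$. Contracting $\alpha\om^{m+1}=0$ with $V$ gives
\begin{equation}\label{b}
b\wedge\om^{m+1}=(m+1)\kappa\,\dbar f\wedge\alpha\om^m .
\end{equation}
Thus $b\wedge\om^{m+2}=0$, that is, $b$ is primitive. Contracting
$\partial f\wedge\alpha^2\om^m=0$ gives
\[
|\partial f|^2\alpha^2\om^m-m\kappa\,\partial f\wedge\dbar f\wedge
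\alpha^2\om^{m-1}=2\,b\wedge\partial f\wedge\alpha\om^m .
\]
By the conjugate of (\ref{b}), the right side has integral $2(-1)^p[b,b]$.

Differentiating $\alpha\om^{m+1}=0$ gives
\begin{equation}\label{adot}
\dot\alpha\,\om^{m+1}+(m+1)\,dd^cf\wedge\alpha\om^m=0 .
\end{equation}
Hence $\dot\alpha\,\om^{m+2}=0$, which means $\Lambda^2\dot\alpha=0$. As
$\dot\alpha$ is closed, the K\"ahler identity $\partial^*=c[\Lambda,\dbar]$,
where $c$ is a nonzero constant, yields
$\partial^*\dot\alpha=-c\,\dbar\Lambda\dot\alpha$ and
\[
-c\,\Lambda\dbar\Lambda\dot\alpha=\Lambda\partial^*\dot\alpha
=\partial^*\Lambda\dot\alpha=c\,\Lambda\dbar\Lambda\dot\alpha .
\]
So $\partial^*\dot\alpha$ is primitive and $\dbar$-exact. The same is true of
its image $v$ under the Green operator. Moreover $\partial v=\dot\alpha$,
since $\dot\alpha$ is exact. The last term of (\ref{second}) is therefore
\[
2\int v\wedge\partial f\wedge\alpha\om^m=2(-1)^p[v,b].
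\]
By (\ref{b}) and (\ref{adot}) the form $(v+b)\wedge\om^{m+1}$ is
$\partial$-closed. Since $\ov v$ is $\partial$-exact, we get $[v+b,v]=0$.
Altogether
\[
\ddot q-\int(\ddot\varphi-|\partial f|^2)\,\mu=2[b,b]+2[v,b]=2[v+b,v+b]\ge0 .
\]
\done

\begin{cor}\label{reduce}
Let $L$ be an ample line bundle on a flag variety. Suppose that $q(x)\ge\eta$
for an invariant metric and all nonzero primitive $x$; for instance, $L$ may
be good. Then {\rm (HL)} and {\rm (HI)} hold for every metric on $L$ with
positive curvature and positive height.
\end{cor}
\pf Let $\wh L_0$ come from an invariant metric and $\wh L_1$ from the given
one. By a theorem of Chen [C], for each $\delta>0$ they are joined by a unique
smooth path of K\"ahler potentials satisfying
\[
(\ddot\varphi-|\partial\dot\varphi|^2)\,\om_s^n=\delta\,\om_0^n,
\qquad0\le s\le1 .
\]
By uniqueness the path is invariant under complex conjugation. Proposition
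\ref{convex} gives $\ddot q\ge0$ and $\ddot\eta=\delta$. At $s=0$ the measure
$\mu$ is invariant, hence the same for $x$ as for $1$, so that
$\dot q=\dot\eta$ there. Thus
$q_1(x)-\eta_1\ge q_0(x)-\eta_0-\delta/2$. Letting $\delta\to0$ we find
$q_1(x)\ge\eta_1>0$, and Proposition \ref{crit} applies. \done

\section{Fibrations with small fibers}\label{fib}

Let $\pi:X=G/P\to B=G/P'$ be a projection of flag varieties, and let $F=P'/P$
be the fiber over the base point. Assume that $d=\dim B(\C)$ and
$r=\dim F(\C)$ are positive, so that $n=d+r$. We omit $\pi^*$ from the notation.

The group $K'=K\cap P'(\C)$ is connected, and $X(\C)=K\times_{K'}F(\C)$. The
canonical connection on $K\to B(\C)$ gives each form on $X(\C)$ a
decomposition by horizontal and vertical degree. The invariant forms make up
the finite dimensional space
\[
\cA=\Bigl(\bigwedge T^*\otimes A^*(F(\C))\Bigr)^{K'},
\]
where $T$ is the tangent space of $B(\C)$ at the base point. We refer to the
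factors in $A^*(F(\C))$ as {\em coefficients}.

The group $P'$ acts on $F$ through the adjoint group $S$ of its Levi quotient.
Let $\mathfrak s$ be the Lie algebra of the image of $K'$ in $S(\C)$, and let
$R$ be the $\mathfrak s$-valued curvature of the connection. An
$S$-equivariant bundle on $F$ with an invariant metric induces a hermitian
bundle on $X$. Its curvature is the curvature on $F$ plus a horizontal term,
which depends linearly and equivariantly on $R$ ([BGV], Chapter 7). Let $\cR$
be the real algebra generated by the Chern forms of these bundles, and put
$\wh\cR=\{z\in\wh{CH}(X)\mid\om(z)\in\cR\}$. Each $\phi\in\cR$ is a sum
\begin{equation}\label{expand}
\phi=\phi_0+\phi_1+\phi_2+\cdots,
\end{equation}
where $\phi_j$ has horizontal degree $2j$ and $\phi_0$ is given by the
restriction of $\phi$ to $F$. The coefficients of $\phi_1$ lie in the image of
an equivariant linear map $\mathfrak s\to A^*(F(\C))$. Since $\mathfrak s$ is
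semisimple, {\em they have mean zero under $K'$}.

\begin{lemma}\label{push}
Let $z\in\wh\cR$ have degree $r+j$. Then $\pi_*z=0$ if $j<0$,
$\pi_*z=\int_F\om(z)$ if $j=0$, and $\pi_*z=\la z|_F\rb\,\eps$ if $j=1$.
\end{lemma}
\pf Only the last case needs proof. The form $\om(\pi_*z)$ is the fiber
integral of $\om(z)_1$, so it vanishes. By (\ref{exact}), $\pi_*z$ is a
multiple of $\eps$. The multiple is found by restricting to the base point.
\done

Let $\xi$ be a positive multiple of $c_1(T_{X/B})$, with a lift
$\wh\xi\in\wh\cR$. Then $\wh\xi|_F$ is an invariant polarization of $F$.

\begin{defn}
The {\em discriminant class} of $\pi$ is
$\sigma=\pi_*(\wh\xi^{r+2})\in\wh{CH}^2(B)$. If $\wh L$ is an invariant
polarization of $B$, we put
\[
D(X/B,L)=\la\,\sigma\,(\wh L-\eta\eps)^{d-1}\rb .
\]
\end{defn}
By Lemma \ref{push}, adding a multiple of $\eps$ to $\wh\xi$ does not change
$\sigma$. So the sign of $D$ depends only on $\pi$ and $L$.

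\begin{thm}\label{fibthm}
Assume that every harmonic form on $F(\C)$ is the restriction of an element
of $\cR$. Suppose that $L$ is good on $B$, that $\xi|_F$ is good on $F$, and
that $D(X/B,L)<0$. Then $L+t\xi$ is good on $X$ for all small $t>0$.
\end{thm}

The proof uses two lemmas. The first is the source of the factor $p(n+1-p)$.
Let $p\le\min(d,r)$ and $m=n-2p$. Up to a scalar there is one form $x(u,v)$ of
degree $p$ with $x\,(u+v)^{m+1}\in(u^{d+1},v^{r+1})$, namely the primitive
class of degree $p$ on $\PP^d\times\PP^r$. Square brackets denote coefficients.

\begin{lemma}\label{pade}
We have
\[
\frac{[u^{d-1}v^{r+2}]\ x^2(u+v)^{m+1}}{(m+1)\,[u^dv^r]\ x^2(u+v)^m}
=\lambda_p,\quad\mbox{where}\quad
\lambda_p=\frac{dr-2p(n+1-p)}{r(r+1)(r+2)}.
\]
\end{lemma}
\pf Set $u=1$, and write $x=\sum x_iv^i$ and
\[
f=x\,(1+v)^{m+1}=h+g,\qquad \deg h\le r-p,\qquad g=v^{r+1}(g_0+g_1v+\cdots).
\]
Let $w_j=[v^j]\,xf$. Then $w_{r+1}=x_0g_0$ and $w_{r+2}=x_0g_1+x_1g_0$. We
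have $(xf)'=2x'f+(m+1)x^2(1+v)^m$ and $[v^r]\,x'f=0$. So the denominator in
the lemma equals $(r+1)w_{r+1}$. It is nonzero by the Hodge-Riemann relations.
The ratio to be computed is therefore $(x_1/x_0+g_1/g_0)/(r+1)$.

The Wronskian $W(f,g)=W(h,g)$ is nonzero, has degree at most $r+m$, and is
divisible by $v^r(1+v)^m$. Hence it is a constant multiple of $v^r(1+v)^m$,
and $h$, $g$ have degrees exactly $r-p$ and $n+1-p$. Similarly
$W(f',g')=W(h',g')$ is a constant multiple of $v^{r-1}(1+v)^{m-1}$, and is
zero if $m=0$. Comparing leading terms, we see that $f$ and $g$ solve
\[
v(1+v)y''-(r+(r+m)v)\,y'+Cy=0,\qquad C=(r-p)(n+1-p).
\]
The first terms of their expansions at $v=0$ give
\[
\frac{x_1}{x_0}=\frac Cr-(m+1),\qquad
\frac{g_1}{g_0}=\frac{m(r+1)-C}{r+2}.
\]
The sum of these is $(r+1)\lambda_p$. \done

Put $\wh L_t=\wh L+t\wh\xi$, with $\wh L$ invariant. For small $t>0$ this is an
invariant polarization. Let $\om_t$ be its form, and let $|\cdot|_t$ be the
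corresponding pointwise norm, which is constant on invariant forms.

Let $\rho_t$ be the automorphism of the algebra $\cA$ which multiplies forms
of vertical degree $k$ by $t^{-k/2}$. Write $\om(\wh\xi)=\om_F+H$ as in
(\ref{expand}). Then $\Omega=\om(\wh L)+\om_F$ is a positive form and
$\rho_t\om_t=\Omega+tH$. So $|u|_t$ is comparable, uniformly in $t$, to the
norm of $\rho_tu$ with respect to $\Omega$. The exterior derivative is a sum
$d_F+d_H+d_R$ of operators which change the vertical degree by $1$, $0$, $-1$.
Conjugation by $\rho_t$ turns it into
\[
d_t=t^{-1/2}d_F+d_H+t^{1/2}d_R .
\]
The second lemma is a simple case of the theory of adiabatic limits [MM].

\begin{lemma}\label{gap}
There is a constant $C$ such that, for small $t$, every exact $(p,p)$ form
$u\in\cA$ equals $dd^c\gamma$ for some $\gamma\in\cA$ with
$|\gamma|_t+|d\gamma|_t\le C|u|_t$.
\end{lemma}
\pf Take adjoints with respect to $\Omega$. The kernel of $d_t+d_t^*$ on $\cA$
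has dimension $k=\dim CH(X)=\dim CH(B)\cdot\dim CH(F)$. We claim that its
other eigenvalues stay away from zero. If not, a limit of eigenvectors gives
$k+1$ orthonormal forms $u$ in the kernel $\mathcal K$ of $d_F+d_F^*$ such that
$(d_H+d_H^*)u$ is orthogonal to $\mathcal K$. Harmonic forms on $F(\C)$ are
$K'$-invariant. So $\mathcal K$ is the tensor product of the invariant forms
on $B(\C)$ with the harmonic forms on $F(\C)$, and $d_H$ acts on it as
$d\otimes1$. The forms $u$ therefore lie in the tensor product of the harmonic
forms on base and fiber. This space has dimension $k$, a contradiction.

Thus every exact $u\in\cA$ has a primitive of norm $O(|u|_t)$. Equivalently,
the Green operator $\mathcal G$ of $\om_t$ is uniformly bounded on $\cA$. Now
take for $\gamma$ the appropriate constant multiple of
$\partial^*\dbar^*\mathcal G^2u$. \done

\noindent{\bf Proof of Theorem \ref{fibthm}.}
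Add multiples of $\eps$ so that $\eta=0$ for both $\wh L$ and $\wh\xi|_F$.
Then
\begin{equation}\label{nilp}
\wh L^{d+1}=0\ \mbox{ on }B,\qquad\wh\xi^{\,r+1}|_F=0\ \mbox{ on }F .
\end{equation}
Choose harmonic lifts $\wh y$ of the classes $y\in CH(B)$. For $f\in CH(F)$
choose $\wh f\in\wh\cR$ whose restriction to $F$ is a harmonic lift of $f$.
We make these choices linear and graded, and we lift $L^i$ to $\wh L^i$ for
$i\le d$ and $\xi^i$ to $\wh\xi^i$ for $i\le r$. Let $U=CH(B)\otimes CH(F)$ and
define
\[
s_t:U\to\wh{CH}(X),\qquad s_t(y\otimes f)=t^{\deg f}\,\wh y\,\wh f .
\]
By the Leray-Hirsch theorem, $s_t$ induces an isomorphism $U\simeq CH(X)$.
The same formula with $\wh f|_F$ in place of $\wh f$ defines a map $s'_t$ to
$\wh{CH}(B\times F)$. Its values are harmonic lifts for the polarization
$\wh L'_t=\wh L+t\wh\xi|_F$.

\medskip
\noindent{\bf Step 1: Expansion in $t$.}
For homogeneous $u,v\in U$ with $k=n-\deg u-\deg v\ge0$ put
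\[
I_t(u,v)=t^{-r}\la\eps\,s_t(u)s_t(v)\wh L_t^{k}\rb,\qquad
J_t(u,v)=t^{-r}\la s_t(u)s_t(v)\wh L_t^{k+1}\rb .
\]
Expand these and apply the projection formula. A term whose factor from
$\wh\cR$ has degree $r+j$ carries the power $t^j$. By Lemma \ref{push},
\[
I_t=I_0+O(t^2),\qquad J_t=J'_t+t^2J''+O(t^3).
\]
Here $I_0$ is the Lefschetz pairing of $(B\times F,L+\xi)$. The form $J'_t$,
which has degree at most one in $t$, is defined like $J_t$ using $s'_t$ and
$\wh L'_t$. The form $J''$ collects the terms with $j=2$.

Fix $p$. The primitive classes for $L+t\xi$ correspond to the subspace
$P_t\subset U^p$ which is $I_t$-orthogonal to $U^{p-1}$. By hard Lefschetz on
$B\times F$ these linear conditions are independent at $t=0$. So there are
linear isomorphisms $P_0\to P_t$, $u\mapsto u_t=u+O(t^2)$. Consider on $P_0$
the quadratic forms
\[
\|u\|^2=(-1)^pI_0(u,u),\qquad N_t(u)=\frac{(-1)^p}{m+1}J_t(u_t,u_t).
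\]
Split $P_0=P^\flat\oplus P^\sharp$ orthogonally, where $P^\flat$ consists of
the primitive polynomials in $L$ and $\xi$. It is a line if $p\le\min(d,r)$
and zero otherwise. By Lemma \ref{product}, the form $(-1)^pJ'_t/(m+1)$ on
$P_0$ has eigenvalues $q(y)+tq(f)$, where $y$ and $f$ are eigenvectors on $B$
and $F$. The space $P^\flat$ corresponds to $y=f=1$ and has eigenvalue $0$.
Since $L$ and $\xi|_F$ are good, the other eigenvalues are bounded below by a
positive multiple of $t$. Hence, for some $c>0$,
\begin{equation}\label{sharp}
N_t(u)\ge ct\|u\|^2\quad\mbox{on }P^\sharp,
\end{equation}
and the pairing of $P^\flat$ with $P^\sharp$ under $N_t$ is $O(t^2)$.

Let $u=x(L,\xi)\in P^\flat$, with $x$ as in Lemma \ref{pade}. Then
$s_t(u)=x(\wh L,t\wh\xi)$. By (\ref{nilp}) we have
$s'_t(u)(\wh L'_t)^{m+1}=0$, so $J'_t(u,v)=0$ for {\em all} $v\in U^p$.
Therefore $J_t(u_t,u_t)=t^2J''(u,u)+O(t^3)$. Only the monomial
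$\wh L^{d-1}\wh\xi^{r+2}$ contributes to $J''(u,u)$, and Lemma \ref{pade} gives
\begin{equation}\label{flat}
N_t(u)=\bigl(\lambda_pD_0t^2+O(t^3)\bigr)\|u\|^2\quad\mbox{on }P^\flat,
\qquad D_0=\frac{D(X/B,L)}{\int_BL^d\int_F\xi^r}.
\end{equation}
The case $p=0$ says that $\eta_t=\lambda_0D_0t^2+O(t^3)$.

\medskip
\noindent{\bf Step 2: Passing to harmonic lifts.}
Let $p\ge1$, and let $u\in P_0$ with $\|u\|=1$. The form
$\alpha'=\om(s_t(u_t))$ need not be harmonic. We show that the Hodge form
$Q_t$ of $\wh L_t$ nevertheless satisfies
\begin{equation}\label{error}
t^{-r}Q_t(u_t,u_t)=N_t(u)+O(t^{5/2}).
\end{equation}

By (\ref{expand}) we have $\rho_t\alpha'=\alpha_0+t\alpha_1+O(t^2)$. Here
$\alpha_0$ is given by the harmonic form of $u$ on $B\times F$, so
$\alpha_0\Omega^{m+1}=0$. Put $Z=\alpha'\om_t^{m+1}$. Then
\[
\rho_tZ=tZ_1+O(t^2),\qquad Z_1=\alpha_1\Omega^{m+1}+(m+1)\alpha_0H\Omega^m .
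\]
The coefficients of $\alpha_1$ and $H$ have mean zero, while those of
$\alpha_0$ and $\Omega$ are invariant. So the coefficients of $Z_1$ have mean
zero, and are orthogonal to the harmonic forms on $F(\C)$. The leading term
of $d_t\rho_tZ=0$ is $d_FZ_1=0$. Hence $Z_1=d_FW$ for some $W\in\cA$, and
$\rho_tZ=t^{3/2}d_tW+O(t^{3/2})$. We have shown that
\begin{equation}\label{Z}
|Z|_t=O(t),\qquad Z=dW'+Z'\quad\mbox{with}\quad|W'|_t+|Z'|_t=O(t^{3/2}).
\end{equation}

Let $\alpha$ be the harmonic form cohomologous to $\alpha'$; it is primitive.
The exact form $\psi=\alpha'-\alpha$ satisfies $\psi\,\om_t^{m+1}=Z$, so its
nonprimitive part has norm $O(t)$. Since $\int\psi^2\om_t^m=0$, the pointwise
Hodge-Riemann relations give the same bound for its primitive part. By Lemma
\ref{gap}, $\psi=dd^c\gamma$ with $|\gamma|_t+|d\gamma|_t=O(t)$. After
averaging we may assume that $\gamma\in A^{p-1,p-1}(X_\R)$. Now
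$\wh x=s_t(u_t)-a(\gamma)$ is a harmonic lift, and
\[
\la s_t(u_t)^2\wh L_t^{m+1}\rb-\la\wh x^2\wh L_t^{m+1}\rb
=\int\gamma\wedge(2\alpha+\psi)\,\om_t^{m+1}=\int\gamma\wedge Z .
\]
The volume of $\om_t$ is $O(t^r)$. By (\ref{Z}) and Stokes' theorem the last
integral is $O(t^{r+5/2})$. This proves (\ref{error}).

\medskip
\noindent{\bf Step 3: Conclusion.}
For $p\ge1$ consider the quadratic form
\[
u\longmapsto t^{-r}Q_t(u_t,u_t)-\eta_t\,(-1)^pI_t(u_t,u_t)
\]
on $P_0$. By (\ref{sharp}) and (\ref{error}) it is at least
$\frac12ct\|u\|^2$ on $P^\sharp$, and its cross terms are $O(t^2)$. By
(\ref{flat}) and (\ref{error}), its value on a unit vector of $P^\flat$ is
\begin{equation}\label{final}
-\frac{2p(n+1-p)}{r(r+1)(r+2)}\,D_0\,t^2+O(t^{5/2}).
\end{equation}
As $D_0<0$, the form is positive definite for small $t$. This says that
$L+t\xi$ is good. \done

To use the theorem repeatedly we need the sign of the next discriminant.

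\begin{lemma}\label{next}
Keep the notation and the normalization {\rm (\ref{nilp})} of the above proof.
Let $\tau\in\wh{CH}^2(X)$. Then $\la\tau(\wh L_t-\eta_t\eps)^{n-1}\rb<0$ for
small $t>0$ in each of the following cases:

\noindent{\rm (a)} $r\ge2$, $\tau\in\wh\cR$ and
$\la(\tau\,\wh\xi^{r-1})|_F\rb<0$;

\noindent{\rm (b)} $r=1$, $\tau\in\wh{CH}^2(B)$ and $\la\tau\wh L^{d-1}\rb<0$
on $B$.
\end{lemma}
\pf Recall that $\eta_t=O(t^2)$. In case (a) we have
$\la\eps\tau\wh L_t^{n-2}\rb=O(t^{r-2})$, so $\eta_t$ contributes $O(t^r)$. In
the expansion of $\wh L_t^{n-1}$, the powers of $t$ below $t^{r-1}$ vanish by
(\ref{nilp}). By Lemma \ref{push} our number is
\[
\binom{n-1}{d}\,\la(\tau\,\wh\xi^{r-1})|_F\rb\Bigl(\int_BL^d\Bigr)\,t^{r-1}
+O(t^r).
\]
In case (b) it is $d\,\la\tau\wh L^{d-1}\rb\,(\int_F\xi)\,t+O(t^2)$. \done

\section{Calculating discriminants}\label{disc}

\subsection{Projective bundles and quadric bundles}

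For a hermitian bundle $\ov E$ of rank $k$ on $B$ put
\[
\delta(\ov E)=\wh{ch}_2(\ov E)-\frac{\wh c_1(\ov E)^2}{2k}
=\frac1{2k}\,\wh{ch}_2(\operatorname{End}\ov E).
\]
Let $\PP(E)$ be the bundle of lines in $E$, and let
$\wh h=\wh c_1(\ov\cO(1))$. Part (a) below is a special case of the
calculations of Mourougane [Mu].

\begin{prop}\label{segre}
{\rm (a)} For $\pi:\PP(E)\to B$ and $\wh\xi=\wh h+\wh c_1(\ov E)/k$ we have
$\pi_*(\wh\xi^{k+1})=\delta(\ov E)$.

\noindent{\rm (b)} Let $k\ge3$. Suppose that a quadratic form $\Phi$ on $E$
defines a smooth quadric bundle $\pi':Y\to B$, and that its bilinear form gives
an isometry $E(\C)\simeq E^*(\C)$. Then $\pi'_*(\wh h^k)=2\delta(\ov E)$.
\end{prop}
\pf (a) The Euler sequence $0\to\cO\to E(1)\to T_{\PP(E)/B}\to0$ gives
\[
\wh c_k(\ov E(1))=\wh\xi^k-\delta(\ov E)\,\wh\xi^{k-2}+\cdots=-a(\wt c_k).
\]
Multiply by $\wh\xi$ and push forward to get
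$\pi_*(\wh\xi^{k+1})-\delta(\ov E)=-a(\pi_*(\wt c_k\wedge\om(\wh\xi)))$.
By the first fact in \S\ref{bc}, the part of $\wt c_k\wedge\om(\wh\xi)$ of
horizontal degree two depends linearly and $U(k)$-equivariantly on the trace
free curvature of $\ov E$. Its fiber integral is thus given by an invariant
linear function on $\mathfrak{su}(k)$, and vanishes.

(b) Here $\wh c_1(\ov E)$ is a multiple of $\eps$, so (a) holds with $\wh h$
in place of $\wh\xi$. Since $2\wh h$ is the class of $(Y,-\log\|\Phi\|^2)$,
\[
\pi'_*(\wh h^k)=2\pi_*(\wh h^{k+1})
+a\bigl(\pi_*(\log\|\Phi\|^2\,\om(\wh h)^k)\bigr).
\]
The curvature of $\ov E$ takes values in $\mathfrak{so}(k)$. The last fiber
integral is an $SO(k)$-invariant linear function of it, so it vanishes too.
\done

In both cases the discriminant class is a positive multiple of $\delta(\ov E)$.

\subsection{Quadrics}

Let $V=\Z^N$ carry the quadratic form $\Phi=\sum x_iy_i$ if $N$ is even and
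$\Phi=w^2+\sum x_iy_i$ if $N$ is odd. Give $V$ the norm whose square is
$\sum(|x_i|^2+|y_i|^2)$, with $2|w|^2$ added in the odd case. In suitable
unitary coordinates $2\Phi=\sum z_i^2$, so the bilinear form of $\Phi$ is an
isometry $V_\C\simeq V_\C^*$. Let $Y\subset\PP(V)$ be the quadric $\Phi=0$,
polarized by $\wh h$. Heights of quadrics were found by Cassaigne and Maillot
[CM]; we repeat the calculation in our normalization.

\begin{prop}\label{quadric}
If $N\ge5$, then $\eta>1$ and the class $h$ is good on $Y$.
\end{prop}
\pf On the unit sphere, $|\sum z_i^2|^2$ has the beta distribution with
parameters $1$ and $(N-1)/2$. Hence the mean of $\log\|\Phi\|^2$ on $\PP(V)$
is $-\cH_{(N-1)/2}-2\log2$. The number $\la\wh h^N\rb$ on $\PP(V)$ is given by
(\ref{htP}), increased by $\log2$ if $N$ is odd. Twice this number, plus the
above mean, equals $\la\wh h^{N-1}|_Y\rb=2(N-1)\eta$. Using
$\cH_{k+1/2}+2\log2=2\cH_{2k+1}-\cH_k$, we obtain
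\[
\eta=\cH_{N-1}-1+\frac{e}{2(N-1)},\qquad
e=\begin{cases}\cH_k&\mbox{if }N=2k+2,\\
2\cH_{2k}-\cH_k&\mbox{if }N=2k+1.\end{cases}
\]
In particular $\eta>\cH_4-1>1$.

If $N$ is odd there are no primitive classes of positive degree. If $N=2k+2$,
they are spanned by $\nu=[\Pi_1]-[\Pi_2]$, where $\Pi_1,\Pi_2\simeq\PP^k$ are
coordinate subspaces in $Y$ meeting along a common hyperplane $\Pi$. Let
$\wh\nu$ be a harmonic lift, with form $\alpha$. Since
$\alpha\wedge\om(\wh h)=0$,
\[
\la\wh\nu^2\wh h\rb=\la(\wh\nu\wh h)|_{\Pi_1}\rb-\la(\wh\nu\wh h)|_{\Pi_2}\rb .
\]
The restriction of $\alpha$ to $\Pi_i$ is $U(k+1)$-invariant. Cutting with the
coordinate that vanishes on $\Pi$ therefore gives
$\la(\wh\nu\wh h)|_{\Pi_i}\rb=\la\wh\nu|_\Pi\rb+\cH_k\int_{\Pi_i}\alpha$.
So $q(\nu)=\cH_k$, and
\[
q(\nu)-\eta=1-(\cH_{2k+1}-\cH_k)-\frac{\cH_k}{4k+2}.
\]
This is zero for $k=1$, and both subtracted terms decrease strictly with $k$.
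Hence it is positive for $k\ge2$. \done

\subsection{The sign of the discriminant}

\begin{prop}\label{sign}
Let $F$ be one of the following varieties of relative dimension $d$, with
tautological line $S\subset V$ and with the indicated bundle $E$:

\noindent{\rm (a)} $F=\PP(V)$, $d\ge2$, and $E=V/S$;

\noindent{\rm (b)} $F=\PP(V)$ with $V$ symplectic, $d\ge3$, and $E=S^\perp/S$;

\noindent{\rm (c)} $F$ the quadric in $\PP(V)$, $d\ge3$, and $E=S^\perp/S$.

\noindent
With the induced metrics, $\la\delta(\ov E)(\wh h-\eta\eps)^{d-1}\rb<0$.
\end{prop}
\pf In (a) and (b), $V=\Z^{d+1}$ has the standard norm, and
$\eta=\cH_{d+1}-1$ by (\ref{htP}). For $z\in\wh{CH}^2(F)$ put
$\ell(z)=\la z(\wh h-\eta\eps)^{d-1}\rb/\int h^d$, and let $\om=\om(\wh h)$.
Then $\ell(a(\om))=1$ and $\ell(\wh h^2)=(d+1)\eta-(d-1)\eta=2\eta$. Formula
(\ref{ch2}) for $S\subset V$ reads
\[
\wh{ch}_2(\ov{V/S})=a(\om)-\tfrac12\wh h^2 .
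\]
In case (a) it follows that
\begin{equation}\label{typeA}
\ell(\delta(\ov E))=1-\frac{d+1}{d}\,(\cH_{d+1}-1).
\end{equation}
This is negative, because $\frac12+\cdots+\frac1{d+1}>\frac d{d+1}$ for
$d\ge2$.

In cases (b) and (c) the bilinear form identifies $V/S^\perp$ with $S^*$, both
over $\Z$ and isometrically. Apply (\ref{ch2}) to
$0\to E\to V/S\to S^*\to0$. The bundle $V/S$ is a quotient of a flat bundle,
so $K_{22}\ge0$ and $\theta\le\om$. We get
$\delta(\ov E)=\wh{ch}_2(\ov E)=a(\om+\theta)-\wh h^2$, and so
$\ell(\delta(\ov E))\le2-2\eta$. Finally $\eta>1$: in case (b) because
$\cH_4-1=\frac{13}{12}$, and in case (c) by Proposition \ref{quadric}. \done

\section{Complete flag varieties}\label{complete}

We now prove Theorem \ref{main}. Let $V$ be the standard representation of
the classical group, with the norm used in \S\ref{disc}. Let $X_j$
parametrize flags $E_1\subset\cdots\subset E_j\subset V$ with $E_i$ of rank
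$i$, isotropic in types $B$, $C$ and $D$. In type $D$ we assume $l\ge3$ and
use this definition for $j\le l-2$ only. Put $W_j=V/E_j$ in type $A$, and
$W_j=E_j^\perp/E_j$ otherwise. Then $X_{j+1}\to X_j$ is the projective bundle
of $W_j$ in types $A$ and $C$, and its quadric bundle in types $B$ and $D$.

In type $D$ the quadric bundle of $W_{l-2}$ is a fiber product
$Y_1\times_{X_{l-2}}Y_2$. Here $Y_1$ and $Y_2$ are the two $\PP^1$-bundles of
maximal isotropic subspaces containing $E_{l-2}$. We put $X_{l-1}=Y_1$ and
$X_l=Y_1\times_{X_{l-2}}Y_2$. If $\mathrm Q^d$ denotes the quadric of
dimension $d$, the successive fibers of the four towers are
\[
\begin{array}{ll}
A_l:\ \PP^l,\ \PP^{l-1},\ldots,\PP^2,\ \PP^1;\qquad&
B_l:\ \mathrm Q^{2l-1},\ldots,\mathrm Q^3,\ \mathrm Q^1;\\[2pt]
C_l:\ \PP^{2l-1},\ldots,\PP^3,\ \PP^1;&
D_l:\ \mathrm Q^{2l-2},\ldots,\mathrm Q^4,\ \PP^1,\ \PP^1 .
\end{array}
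\]

Each fiber satisfies the assumptions on $F$ in Theorem \ref{fibthm}. On a
projective space or an odd quadric the harmonic forms are spanned by the
powers of the K\"ahler form, and there is nothing to check. The even quadrics
in the list are good by Proposition \ref{quadric}. They are symmetric spaces
for $K'$, so their invariant forms are harmonic. Their cohomology is generated
by Chern classes of equivariant bundles, so every harmonic form comes from
$\cR$.

We claim that $L_j=t_1\xi_1+\cdots+t_j\xi_j$ is good on $X_j$, and that
$D(X_{j+1}/X_j,L_j)<0$ when $j<l$, provided the $t_i$ are chosen successively
small enough.

For $j=1$ the class $L_1$ is good, as we have just seen. Propositions
\ref{segre} and \ref{sign} show that $D<0$ for the projective or quadric
bundle of $W_1$. Suppose the claim holds for $j-1$, with $j\le l-2$ in type
$D$. Theorem \ref{fibthm} shows that $L_j$ is good for small $t_j$. If $j<l$,
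let $\tau=\delta(\ov W_j)$. The bundle $\operatorname{End}W_j$ is induced from
an equivariant bundle on the fiber $F$ of $X_j\to X_{j-1}$, so
$\tau\in\wh\cR$. The restriction of $W_j$ to $F$ is the bundle $E$ of
Proposition \ref{sign}, and the normalized class $\wh\xi|_F$ is a positive
multiple of $\wh h-\eta\eps$. So Lemma \ref{next}(a) applies. With Proposition
\ref{segre} it gives $D<0$, with respect to $L_j$, for the projective or
quadric bundle of $W_j$. This proves the claim in types $A$, $B$ and $C$.

In type $D$ we have reached $B=X_{l-2}$ with a good class $L=L_{l-2}$, and we
know that $D(X_l/B,L)<0$. Let $\wh\zeta_i$ be an invariant lift of
$\frac12c_1(T_{Y_i/B})$, and let $\sigma_i\in\wh{CH}^2(B)$ be the push forward
of $\wh\zeta_i^3$. By Lemma \ref{push} and $\eps^2=0$, the push forward of
$(\wh\zeta_1+\wh\zeta_2)^4$ from $X_l$ is $4(\sigma_1+\sigma_2)$. Thus
\[
D(Y_1/B,L)+D(Y_2/B,L)<0 .
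\]
The reflection of $V$ exchanging $x_l$ and $y_l$ is an isometry defined over
$\Z$. It fixes $\wh L$ and exchanges $Y_1$ and $Y_2$. So the two terms are
equal, and both are negative. By Theorem \ref{fibthm}, $L_{l-1}$ is good on
$Y_1$ for small $t_{l-1}$. The discriminant class of $X_l\to Y_1$ is the
pullback of $\sigma_2$, so Lemma \ref{next}(b) gives $D(X_l/Y_1,L_{l-1})<0$.
One more application of Theorem \ref{fibthm} finishes the proof of the claim.

Now let $\mathcal C$ be the open cone of good classes on $X$. The claim is
part (i) of Theorem \ref{main}. In part (ii), positive height implies (HL) and
(HI) by Corollary \ref{reduce}. The converse is the case $p=0$ of (HI).
\done

\section{Partial flag varieties and products}\label{partial}

The argument of \S\ref{complete} produces good classes on every variety in
the tower. By Lemma \ref{product}, the hypothesis of Corollary \ref{reduce} is
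preserved by products. We obtain

\begin{thm}
Let $X$ be a product of varieties $X_j$ from the towers of
{\rm\S\ref{complete}}, of any types and ranks. Then part {\rm (ii)} of Theorem
{\rm\ref{main}} holds for a nonempty open cone of ample classes on $X$. This
applies to the complete flag variety of any split semisimple group whose
simple factors are classical.
\end{thm}

\noindent{\bf Example.}
Let $X$ parametrize flags $E_1\subset E_2\subset\Z^{d+1}$, with $d\ge2$. It is
a $\PP^{d-1}$-bundle over $\PP^d$. Normalize $\xi$ to have degree one on the
fibers. The class $h+t\xi$ has, up to scalars, one primitive class $x_p$ in
each degree $p\le d-1$. For the invariant metric, (\ref{final}) and
(\ref{typeA}) give
\[
q(x_p)-\eta=\frac{2p(2d-p)}{(d-1)d(d+1)}
\Bigl(\frac{d+1}{d}(\cH_{d+1}-1)-1\Bigr)t^2+O(t^{5/2}).
\]
For the complete flag variety of $SL_3$ this reads
$q(x_1)-\eta=\frac14t^2+O(t^{5/2})$.

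\medskip
\noindent{\bf Remark.}
By Corollary \ref{reduce}, the conjecture would follow for all ample line
bundles on all flag varieties if $q(x)\ge\eta$ held for every invariant
polarization. We have not proved this. Our method needs a fibration with small
fibers, so it does not apply to a general grassmannian.

\end{document}
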